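# Stable limits of multiple stable integrals and the extremal index of stationary stable chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constants, the size of a multiple symmetric α-stable integral of any order. We prove that a tight sequence of such integrals is asymptotically α-stable if and only if certain contractions of its kernels vanish, and we compute the limiting scale as the mean volume of a polytope. We then treat stationary multiple-stable sequences with an arbitrary kernel and an arbitrary invertible nonsingular transformation. We find the asymptotic law of their extremes, a formula for the extremal index, and a necessary and sufficient condition for it to equal the candidate extremal index. For the stable-regenerative model, we obtain the point-process limit predicted by Bai and Wang for every order, and the partial-sum limits in the subcritical and critical regimes.

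## 1. Introduction and results

Fix $0<\alpha<2$ and $p\ge2$. Let $(E,\mu)$ be a σ-finite standard Borel space. Let $\xi=\{(x_i,v_i)\}$ be a Poisson process on $E\times(0,\infty)$ with intensity $m=\mu\otimes\mathrm{Leb}$, carrying independent fair signs $\varepsilon_i$. For symmetric measurable $f:E^p\to\mathbb R$, put

$$I(f)=\sum_{i_1<\dots<i_p}f(x_{i_1},\dots,x_{i_p})\prod_{j=1}^p\varepsilon_{i_j}v_{i_j}^{-1/\alpha}.$$

Call $f$ *admissible* if the squares of the terms are almost surely summable. The series then converges unconditionally in probability. For atomless $\mu$ it is, up to a constant, the multiple symmetric α-stable (SαS) integral of $f$ [KS, SS].

### 1.1 Previous results

For $p=1$, the extremes of stationary SαS sequences at the i.i.d. scale are described by the Hopf decomposition of Rosiński's flow [R]. This is due to Samorodnitsky [S] and Resnick and Samorodnitsky [RS].

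For $p\ge2$, I know of no comparable theory. Beyond product forms in i.i.d. variables, such as those in [DR], the main results concern the stable-regenerative model.

- Bai and Wang [BW1, BW2] found its tail process and its limiting random sup-measure. They discovered that its extremal index $\theta$ can be strictly smaller than the candidate index $\vartheta$ given by the tail process. They also predicted a point-process limit [BW1, Remark 1.4].
- Bai, Kulik and Wang [BKW] proved that limit, and a stable limit for sums, for a nonnegative version of the subcritical model with $p=2$ and $\alpha<1$.
- Bai, Owada and Wang [BOW] obtained non-stable limits for sums in the supercritical regime, for a class of dynamical systems containing this model.

For a fixed kernel, an explicit existence criterion for $p=2$ is due to Rosiński and Woyczyński [RW]; see also [KW]. McConnell studied $p=3$. Kallenberg and Szulga [KS] gave a qualitative recursive criterion for general multiple Lévy integrals. Samorodnitsky and Szulga [SS] found the tail of $I(f)$ under an additional logarithmic moment condition.

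### 1.2 The size of a multiple stable integral

Write $[p]=\{1,\dots,p\}$, $x_A=(x_i)_{i\in A}$, $v^A=\prod_{i\in A}v_i$ and $t(A)=\sum_{i\in A}t_i$. A *split* is a pair $(A,B)$ of nonempty complementary subsets of $[p]$.

We define a homogeneous functional $N$ on kernels $\rho:E^p\to[0,\infty]$, not necessarily symmetric, by recursion on the order. For order one, $N(\rho)=\int\rho\,d\mu$. For a split, let $N_B\rho(x_A)=N(\rho(x_A,\cdot))$. For $z=(x,v)\in E^p\times(0,\infty)^p$, set

$$W(z)=\frac{\rho(x)}{v^{[p]}},\qquad U(z)=\max_{(A,B)}\frac{N_B\rho(x_A)}{v^A}.$$

We call $W(z)$ the *weight* of $z$. Define

$$\kappa(\rho)=\max_{(A,B)}N(N_B\rho),\qquad \Lambda_\rho(s)=m^p\{W>\max(s,U)\},$$

$$N(\rho)=\inf\{s>\kappa(\rho):\Lambda_\rho(s)\le1\}.$$

We set $N(\rho)=\infty$ if $\rho$ is infinite on a set of positive measure. With $U=\kappa=0$, these formulas also hold for order one. By induction, $N(\rho)\ge\int\rho$.

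**Theorem 1.** *Let $\rho=|f|^\alpha$ and $\nu=N(\rho)$. Then $f$ is admissible if and only if $\nu<\infty$, which holds if and only if $\kappa(\rho)+\Lambda_\rho(1)<\infty$. If $0<\nu<\infty$, then for all $s>0$,*

$$c\min(1,\nu/s)\le\mathbb P(|I(f)|^\alpha>s)\le C\,\frac\nu s\log^{p-1}(e+s/\nu),$$

*where $c,C>0$ depend only on $p$ and $\alpha$. Moreover,*

$$\mathbb P(|I(f)|^\alpha>s)\sim\frac{\|f\|_\alpha^\alpha}{p!(p-1)!}\,\frac{\log^{p-1}s}{s}\qquad(s\to\infty).$$

For $p=2$ the criterion is that of [RW]: $\int\rho\,(1+\log_+\frac{\rho}{\rho_1\otimes\rho_2})<\infty$, where $\rho_1,\rho_2$ are the marginals. The proof shows that $\nu<\infty$ also characterizes almost sure finiteness of the supremum of the absolute values of the terms, that is, of the multiple extremal integral of [BC].

### 1.3 Stable limits

Let $\lambda(dy)=\frac\alpha2|y|^{-1-\alpha}dy$ and $c_\alpha=\int(1-\cos y)\,\lambda(dy)$. On a hyperplane $t([p])=\text{const}$, let $\mathrm{vol}$ denote $dt_1\cdots dt_{p-1}$. Put

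$$V_\rho(x)=\mathrm{vol}\{t:\ t([p])=-\log\rho(x),\ \ t(A)\le-\log N_B\rho(x_A)\text{ for all splits}\}.$$

All such volumes are taken to be zero where $\rho=0$.

**Theorem 2.** *Let $I(f_n)$ be a tight sequence of integrals of order $p$, and let $\rho_n=|f_n|^\alpha$. The following are equivalent.*

1. *$\kappa(\rho_n)\to0$.*
2. *Every subsequential limit of $I(f_n)$ is SαS, possibly zero.*
3. *Every subsequential limit $Y$ satisfies $\mathbb P(|Y|>u)=o(u^{-\alpha}\log u)$.*

*When they hold,*

$$\mathbb E e^{iuI(f_n)}=\exp\Big(-\frac{c_\alpha|u|^\alpha}{p!}\int\rho_nV_{\rho_n}\,d\mu^p\Big)+o(1).$$

*If finitely many tight sequences each satisfy these conditions, then all their joint subsequential limits are SαS vectors.*

This is a stable counterpart of the Nualart–Peccati fourth moment theorem [NP], with $\kappa$ in the role of the contractions.

In applications, $N$ can usually be replaced by ordinary marginals. Let $\rho_A(x_A)=\int\rho(x_A,x_B)\,d\mu^B$, and define

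$$\Pi_\rho(x)=\{t:\ t([p])=-\log\rho(x),\ \ t(A)\le-\log\rho_A(x_A)\text{ for all splits}\}.$$

This is a pointwise version of the minimal-sum face of the Slepian–Wolf region [SW].

**Theorem 3.** *Let $\rho_n\ge0$ be symmetric, with $\sup_n\int\rho_n<\infty$. Suppose that $\rho_n\le e^{K\ell_n}\pi_n^{\otimes p}$, where $K$ is a constant, $\ell_n\to\infty$, and the $\pi_n$ are probability densities on $E$. Put*

$$a_n^\alpha=\frac{\ell_n^{p-1}}{p!(p-1)!},\qquad \Delta_n(x)=\frac{(p-1)!\,\mathrm{vol}\,\Pi_{\rho_n}(x)}{\ell_n^{p-1}}.$$

*Then $\int\rho_n\Delta_n^2=O(1)$. For symmetric $g_n$ with $|g_n|^\alpha\le K\rho_n$,*

$$\mathbb E e^{iI(g_n)/a_n}=\exp\Big(-c_\alpha\int|g_n|^\alpha\Delta_n\,d\mu^p\Big)+o(1).$$

### 1.4 Stationary sequences

Let $T$ be an invertible nonsingular transformation of $E$, acting diagonally on each $E^j$. Let $J_k=d(\mu\circ T^k)/d\mu$, and let $(\omega_k)$ be a $\pm1$-valued cocycle. For admissible $f$, define

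$$f_k(x)=f(T^kx)\prod_i\omega_k(x_i)J_k(x_i)^{1/\alpha},\qquad X_k=I(f_k).$$

The map $(x,v,\varepsilon)\mapsto(Tx,v/J_1(x),\omega_1(x)\varepsilon)$ preserves the law of the signed Poisson process, so $(X_k)$ is stationary. For $p=1$, this construction gives every stationary SαS sequence [R].

For $g\ge0$ on $E^j$, put $\hat T^kg(x)=g(T^kx)\prod_iJ_k(x_i)$ and $\Sigma_ng=\sum_{|k|\le n}\hat T^kg$. Write the Hopf decomposition of $T$ on $E^p$ as

$$E^p=\mathcal C\ \sqcup\ \bigsqcup_{k\in\mathbb Z}T^k\mathcal S,$$

where $\mathcal C$ is the conservative part. Fix any strictly positive $\psi\in L^1(\mu)$, and define the *recurrence exponents*

$$\gamma_n(x_A)=\frac{\log\big(1+\Sigma_n\psi^{\otimes A}(x_A)\big)}{\log n}.$$

With $s$ uniformly distributed on the simplex $\{s_i\ge0,\ s([p])=1\}$, let

$$D_n(x)=\mathbb P\big(s(A)\le1-\gamma_n(x_A)\text{ for all }\emptyset\ne A\subsetneq[p]\big).$$

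This function does not depend on $f$ or $\alpha$. Finally, let $b_n^\alpha=n\log^{p-1}n/(p!(p-1)!)$.

**Theorem 4.** *Let $f$ be any admissible kernel with $\|f\|_\alpha=1$, so that $n\mathbb P(|X_0|>b_n)\to1$.*

*(a) Let $g:[0,1]\times\mathbb R\to[0,\infty)$ be bounded and uniformly continuous, and vanish for $|y|\le\delta$, for some $\delta>0$. Then*

$$\mathbb E e^{-\sum_{k=1}^n g(k/n,X_k/b_n)}=\exp\Big(-\int_0^1\!\!\int_{\mathcal S}\!\int\big(1-e^{-\sum_{k\in\mathbb Z}g(\tau,yf_k(x))}\big)\lambda(dy)\,D_n(x)\,d\mu^p\,d\tau\Big)+o(1).$$

*Thus every subsequential limit of $\sum_{k=1}^n\delta_{(k/n,X_k/b_n)}$ is a Poisson cluster process.*

*(b) For $u>0$, we have $\mathbb P(\max_{1\le k\le n}|X_k|\le b_nu)=\exp(-\theta_nu^{-\alpha})+o(1)$. The number $\theta_n$ and the candidate extremal index $\vartheta$ of $(|X_k|)$ are*

$$\theta_n=\int_{\mathcal S}\sup_k|f_k|^\alpha\,D_n\,d\mu^p,\qquad \vartheta=\int_{\mathcal S}\sup_k|f_k|^\alpha\,d\mu^p.$$

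*The extremal index exists if and only if $\theta_n$ converges. It exists and equals $\vartheta$ if and only if, for every nonempty proper $A$, $\gamma_n(x_A)\to0$ in measure with respect to $1_{\mathcal S}\sup_k|f_k|^\alpha\,d\mu^p$.*

*(c) Suppose that $f=0$ on $\mathcal C$. If $\alpha>1$, suppose also that $N(|f|h^{\alpha-1})<\infty$, where $h=\sum_k|f_k|$. Then for every step function $\phi$ on $[0,1]$,*

$$\mathbb E\exp\Big(\frac i{b_n}\sum_{k=1}^n\phi(k/n)X_k\Big)=\exp\Big(-c_\alpha\int_0^1|\phi|^\alpha\int_{\mathcal S}\Big|\sum_kf_k\Big|^\alpha D_n\,d\mu^p\Big)+o(1).$$

So $\theta=\vartheta$ holds exactly when every proper subset of the coordinates recurs at a subpolynomial rate. No mixing, renewal or regularity assumption is made on $T$.

### 1.5 The stable-regenerative model

As in [BW1], consider a renewal process whose gaps have tail asymptotic to $Cn^{-\beta}$, with $0<\beta<1$, and whose renewal mass function satisfies $u(n)\sim cn^{\beta-1}$.

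Let $E$ be the space of subsets of $\mathbb Z$, let $Tx=x-1$, and let $\mu$ be the invariant renewal measure [BW1, §2.3]. The set $F=\{x:0\in x\}$ has measure one, and $\mu|_F$ is the law of the two-sided renewal set through $0$. The model is given by $f=1_{F^p}$ and $\omega_k=1$. Let $Z$ be the Lévy process with $\mathbb Ee^{iuZ(1)}=e^{-c_\alpha|u|^\alpha}$.

**Corollary 5.** *(a) Let $\beta<1-1/p$. Put*

$$\vartheta=\Big(\sum_{k\ge0}u(k)^p\Big)^{-1},\qquad \theta=\vartheta\sum_{j=0}^p(-1)^j\binom pj\big(1-j(1-\beta)\big)_+^{p-1}.$$

*Let $(\tau_i,y_i)$ be Poisson with intensity $\theta\,d\tau\,\lambda(dy)$. Let $\mathfrak G_i$ be independent geometric marks on $\{1,2,\dots\}$ with mean $1/\vartheta$. Then*

$$\sum_{k=1}^n\delta_{(k/n,X_k/b_n)}\Rightarrow\sum_i\mathfrak G_i\delta_{(\tau_i,y_i)}$$

*on $[0,1]\times([-\infty,\infty]\setminus\{0\})$, and*

$$b_n^{-1}\sum_{k=1}^{\lfloor n\tau\rfloor}X_k\xrightarrow{f.d.d.}(\theta\,\mathbb E\mathfrak G_1^\alpha)^{1/\alpha}Z(\tau).$$

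*(b) Let $\beta=1-1/p$, and put $\bar u_n=\sum_{k=0}^nu(k)^p\sim c^p\log n$. Then*

$$d_n^{-1}\sum_{k=1}^{\lfloor n\tau\rfloor}X_k\xrightarrow{f.d.d.}Z(\tau),\qquad d_n^\alpha=\frac{\Gamma(1+\alpha)}{p!(p-1)!}\,n\,\bar u_n^{\alpha-1}(\log\log n)^{p-1}.$$

Together with [BOW], this identifies the partial-sum limit in all three regimes. We do not address tightness in path space.

The proofs use the multivariate Mecke formula and Bonami's moment inequality for Rademacher chaos. Decoupling and iterated moment comparison are classical in this subject [KW]. Recursively discarding tuples with large sections is an idea from [KS, LZ]. Step 1 of Proposition 9 is a version of the Poisson approximation argument in [DST].

## 2. A priori estimates

In this section the order $p$ may be one. Let $\xi_1,\dots,\xi_p$ be independent copies of $\xi$. For $1<r\le\infty$, let $M_r(\rho)$ be the $\ell^r$ norm of the weights of the tuples in $\xi_1\times\dots\times\xi_p$. Let $\tilde M_r(\rho)$ be the corresponding norm over tuples of distinct points of $\xi$. Write $M=M_\infty$ and

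$$\|\rho\|_*=\|M(\rho)\|_{1/2}=(\mathbb EM(\rho)^{1/2})^2.$$

**Lemma 6.** *Let $\nu=\|\rho\|_*$. The constants below depend only on $p,r,\alpha$.*

*(a) For all $s>0$, $\mathbb P(M_r>s)\ge c\min(1,\nu/s)$. If $0<\nu<\infty$, then also $\mathbb P(M_r>s)\le C(\nu/s)\log^{p-1}(e+s/\nu)$.*

*(b) The same bounds hold for $\tilde M_r$. If $\rho=|f|^\alpha$, then $f$ is admissible exactly when $\nu<\infty$. In that case the bounds hold for $|I(f)|^\alpha$, and $\mathbb P(|I(f)|^\alpha>s)\ge c\,\mathbb P(M>Cs)$.*

*(c) The functional $\|\cdot\|_*^{1/2}$ is monotone and countably subadditive. If $\nu<\infty$ and $\rho\ge\rho_j\to0$ a.e., then $\|\rho_j\|_*\to0$.*

*(d) $\|\rho_1+\dots+\rho_n\|_*\le Cn\log^{p-1}(en)\max_k\|\rho_k\|_*$.*

*(e) If $\int\rho\le a$ and $\rho\le R\pi^{\otimes p}$ for a probability density $\pi$, then $\nu\le Ca\log^{p-1}(e+R/a)$.*

*Proof.* Let $\Gamma_i$ be unit-rate Poisson arrival times, and let $\zeta_r=\|(\Gamma_i^{-1})\|_{\ell^r}$. Then $\mathbb P(\zeta_r>s)\le C/s$, because $\zeta_r^r$ is positive $1/r$-stable for finite $r$, and $\zeta_\infty=1/\Gamma_1$. By the mapping theorem, for $g\ge0$,

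$$\|(g(x_i)/v_i)_i\|_{\ell^r}\overset d=\zeta_r\int g\,d\mu.\tag{2.1}$$

*Comparison of norms.* Form $\Phi_j$ from the weights by first taking the supremum over the first $j$ points, and then the $\ell^r$ norm over the others. Thus $\Phi_0=M_r$ and $\Phi_p=M$.

Condition on all processes except $\xi_{j+1}$. By (2.1), replacing the $\ell^r$ norm over $\xi_{j+1}$ in $\Phi_j$ by an outermost supremum changes the $L^{1/2}$ norm by a constant factor. Moving that supremum inside the remaining $\ell^r$ norm can only increase the expression. Hence $\|\Phi_j\|_{1/2}\le C\|\Phi_{j+1}\|_{1/2}$, and $\|M_r\|_{1/2}\asymp\nu$.

Let $Y_r=\int M_r(\rho(x_1,\cdot))\,d\mu(x_1)$, computed from $\xi_2,\dots,\xi_p$. For $p=1$ this is $\int\rho$. By (2.1), $M_r\overset d=\zeta_rY_r$ with independent factors, so $\|Y_r\|_{1/2}\asymp\nu$.

*Comparison of moments.* Let $\Phi\ge0$ be a functional of one Poisson process. Suppose it increases when points are added, and is multiplied by $a$ when every $v_i$ is divided by $a$. Evaluated on the superposition of $k$ independent copies, it has the law of $k\Phi$. Therefore

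$$\mathbb P(\Phi\le s)\le\mathbb P(\Phi\le ks)^k.$$

For $s=4\|\Phi\|_{1/2}$ the left side is at least $1/2$, so $\mathbb P(\Phi>ks)\le1/k$. Integration gives $\mathbb E\Phi^q\le8(1-q)^{-1}\|\Phi\|_{1/2}^q$ for $1/2\le q<1$.

Both properties of $\Phi$ survive taking an $L^{1/2}$ norm over other processes. Applying this bound successively to $\xi_2,\dots,\xi_p$ gives

$$\mathbb EY_r^q\le C(1-q)^{1-p}\nu^q.\tag{2.2}$$

(a) We have $\mathbb P(M_r>s)\le C\,\mathbb E\min(1,Y_r/s)\le Cs^{-q}\mathbb EY_r^q$. Taking $1-q=1/(2\log(e+s/\nu))$ gives the upper bound.

For $0<\nu<\infty$, (2.2) with $q=3/4$ and the Paley–Zygmund argument give $\mathbb P(Y_\infty>c\nu)\ge c$. Since $M\overset d=Y_\infty/\Gamma_1$, the lower bound follows. For $\nu=\infty$, approximate $\rho$ from below by bounded kernels supported on products of finite-measure sets.

(b) Colour the points of $\xi$ independently and uniformly with $p$ colours. Let $M_r'$ be the norm over tuples whose $j$th point has colour $j$ for every $j$. Then $M'_r\le\tilde M_r$ and $M'_r\overset d=p^{-p}M_r$.

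Let $r<\infty$. For any finite family of tuples, the retained sum of $r$th powers is at most the full sum, and its conditional mean is $p^{-p}$ times the full sum. It therefore exceeds half its mean with probability at least $p^{-p}/2$. This gives $\mathbb P(\tilde M_r>s)\le C\,\mathbb P(M_r>cs)$. For $r=\infty$, use $\tilde M_\infty\le\tilde M_2$.

Now take $r=2/\alpha$. Admissibility means $\tilde M_r<\infty$ a.s., so it is equivalent to $\nu<\infty$. Given the unsigned points, $I(f)$ is a Rademacher chaos of variance $\tilde M_r^r/p!$. The Bonami and Paley–Zygmund inequalities show that $|I(f)|^\alpha\ge c\tilde M_r$ with conditional probability at least $c$. Chebyshev's inequality gives

$$\mathbb P(|I(f)|^\alpha>s)\le\mathbb E\min(1,(\tilde M_r/s)^r)=r\int_0^1y^{r-1}\mathbb P(\tilde M_r>sy)\,dy.$$

Since $r>1$, the upper bound follows.

(c) Monotonicity and subadditivity follow from those of $M$. Since $M_2(\rho)<\infty$ a.s., dominated convergence gives $M(\rho_j)\le M_2(\rho_j)\to0$ a.s. Apply dominated convergence again, using $M(\rho_j)\le M(\rho)$.

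(d) The variable $Y_\infty^q$ is subadditive in $\rho$. By (2.2),

$$\Big\|\sum_k\rho_k\Big\|_*\le C\big(n(1-q)^{1-p}\big)^{1/q}\max_k\|\rho_k\|_*.$$

Take $1-q=1/(2\log(en))$.

(e) With probability at least $1-p\delta$, all points satisfy $v\ge\delta\pi(x)$. In a tuple of such points with $W>s$, each $v_i/(\delta\pi(x_i))$ lies in $[1,R/(s\delta^p)]$. Integrating first over $v_p$ to bound the expected number of these tuples gives

$$\mathbb P(M>s)\le p\delta+\frac as\log_+^{p-1}\frac R{s\delta^p}.$$

Take $\delta$ small, and then $s=Ka\log^{p-1}(e+R/a)$ with $K$ large. The right side is less than the constant $c$ in (a), so $\nu\le s$. ∎

## 3. Proof of Theorem 1

We will repeatedly use the *dilation* $(x,v)\mapsto(x,v/K)$, where $K\ge1$. It multiplies the measure of a set by $K^{-p}$, multiplies $W$ by $K^p$, and multiplies $U$ by a factor between $K$ and $K^{p-1}$.

**Proposition 7.** *We have $N(\rho)\asymp\|\rho\|_*$, with constants depending only on $p$. Suppose that $\nu=\|\rho\|_*<\infty$, and write $\kappa=\kappa(\rho)$. Then*

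$$\mathbb P(M>s)\ge\frac cs\int_0^s\min(1,\kappa/y)\,dy,\tag{3.1}$$

$$\Lambda_\rho(s)\le C\max\{(\nu/s)^{1/2},(\nu/s)^p\}.\tag{3.2}$$

*There is also a constant $K_0=K_0(p)\ge1$ such that every measurable $H\subset\{W>K_0\max(\nu,U)\}$ satisfies*

$$m^p(H)\le2\,\mathbb P\big(H\cap(\xi_1\times\dots\times\xi_p)\ne\emptyset\big).\tag{3.3}$$

*Proof.* We use induction on $p$. For order one, the equivalence is (2.1), and the other statements are immediate. We may assume that $\rho<\infty$ a.e.

The supremum of $U$ over $\xi_1\times\dots\times\xi_p$ is $\max_{(A,B)}M(N_B\rho)$. By induction,

$$\mathbb P(\sup U>\eta)\le C(\kappa/\eta)^{1/2}.\tag{3.4}$$

By Lemma 6(b), the same bound holds over tuples of distinct points of $\xi$.

*The bound $\nu\le CN(\rho)$.* Let $s>N(\rho)$. The dilation of $\{W>\max(s,U)\}$ has measure at most $K^{-p}$, and it contains $\{W>K^p\max(s,U)\}$. Hence $M\le K^p\max(s,\sup U)$ with probability at least $1-K^{-p}$. By (3.4),

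$$\mathbb P(M>K^{p+1}s)\le CK^{-1/2}.$$

For a large constant $K$, Lemma 6(a) forces $\nu\le K^{p+1}s$.

*Proof of (3.1).* Fix a split and condition on $(\xi_j)_{j\in A}$. For each tuple $z_A$ from these processes, $M(\rho)\ge M(\rho(x_A,\cdot))/v^A$. Apply Lemma 6(a) and the induction hypothesis, and take the supremum over $z_A$. This gives

$$\mathbb P(M(\rho)>s)\ge c\,\mathbb E\min(1,M(N_B\rho)/s)=\frac cs\int_0^s\mathbb P(M(N_B\rho)>y)\,dy.$$

Applying them once more gives (3.1). For $s\le\kappa$, we obtain $c\le\mathbb P(M>s)\le(\nu/s)^{1/2}$. Thus $\kappa\le C\nu$.

*Proof of (3.3).* Fix $z\in H$ and add $z_j$ to $\xi_j$ for each $j$. Tuples using no added point have weight at most $M(\rho)$. Tuples using exactly the added points indexed by a nonempty proper set $A$ have weight at most $M(\rho(x_A,\cdot))/v^A$.

By induction and Markov's inequality, each of these bounds is at least $W(z)$ with probability at most $CK_0^{-1/2}$. For large $K_0$, the tuple $z$ is therefore strictly heavier than all others with probability at least $1/2$.

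By the Mecke formula, the expected number of strictly heaviest tuples lying in $H$ is at least $m^p(H)/2$. There is at most one strictly heaviest tuple, so (3.3) follows.

*The bound $N(\rho)\le C\nu$.* Dilate $\{W>\max(s,U)\}$ by $K=K_0\max(1,\nu/s)$ and apply (3.3). We get $\Lambda_\rho(s)\le2K^p\,\mathbb P(M>s)$, which implies (3.2). Together with $\kappa\le C\nu$, this proves $N(\rho)\le C\nu$. ∎

If $\Lambda_\rho(1)<\infty$ and $\rho$ is finite, then $\Lambda_\rho(s)\to0$ as $s\to\infty$. Thus Lemma 6 and Proposition 7 prove all of Theorem 1 except the exact tail. For that we use the following version of [BW1, Lemma 3.1].

**Lemma 8.** *Let $f$ be bounded and vanish outside $F^p$, where $0<\mu(F)<\infty$. Let $I^{\rm top}$ be the term formed from the $p$ points over $F$ with smallest $v$. Let $Q$ be the $\ell^2$ norm of the other terms. Then*

$$\mathbb P(Q^\alpha>s)+\mathbb P(|I(f)-I^{\rm top}|^\alpha>s)=O(s^{-1}\log^{p-2}s).$$

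*Proof.* The points over $F$ have $v_i=\Gamma_i/\mu(F)$, with independent locations. The variables $u_j=(\Gamma_j/\Gamma_{j+1})^j$, $j\le p$, are independent uniforms, independent of $(\Gamma_i)_{i>p}$. Put $r=2/\alpha$ and

$$\chi^r=p+1+\sum_{i>p+1}(\Gamma_{p+1}/\Gamma_i)^r.$$

Given $\Gamma_{p+1}$, the sum is a Poisson sum of terms at most one, with mean $\Gamma_{p+1}/(r-1)$. So $\chi$ has all moments.

Every other tuple has $i_j\ge j$ and $i_p\ge p+1$. Therefore

$$Q^\alpha\le\frac{C\chi^p}{\Gamma_1\cdots\Gamma_{p-1}\Gamma_{p+1}}=\frac{C\,\Xi}{u_1\cdots u_{p-1}},\qquad \Xi=\chi^pu_p^{1/p-1}\Gamma_{p+1}^{-p}.$$

The variable $\Xi$ is independent of $u_1,\dots,u_{p-1}$ and has a finite moment of some order $1+\delta\in(1,r]$. Both probabilities in the lemma are at most

$$\mathbb E\min(1,(Q^\alpha/s)^r)\le\mathbb E\min\big(1,C(su_1\cdots u_{p-1})^{-1-\delta}\big)=O(s^{-1}\log^{p-2}s).\qquad∎$$

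We have $\Gamma_1\cdots\Gamma_p=u_1\cdots u_p\Gamma_{p+1}^p$ and $\mathbb E\Gamma_{p+1}^{-p}=1/p!$. Breiman's lemma gives

$$\mathbb P\big((\Gamma_1\cdots\Gamma_p)^{-1}>s\big)\sim\frac{\log^{p-1}s}{p!(p-1)!\,s}.$$

Let $\mathbf f$ be a finite vector of kernels as in Lemma 8. For bounded Lipschitz $g$ vanishing near zero, it follows that

$$n\,\mathbb Eg(I(\mathbf f)/b_n)\to\iint g(y\mathbf f(x))\,\lambda(dy)\,d\mu^p.\tag{3.5}$$

For general admissible $f$, put $f^{(j)}=f1_{\{|f|\le j\}}1_{F_j^p}$, where the sets $F_j\uparrow E$ have finite measure. By Lemma 6(b,c), for each $\eta>0$,

$$\limsup_n n\,\mathbb P(|I(f-f^{(j)})|>\eta b_n)\le C\eta^{-\alpha}\big\||f-f^{(j)}|^\alpha\big\|_*\xrightarrow[j\to\infty]{}0.\tag{3.6}$$

So (3.5) extends to all finite vectors of admissible kernels. This completes the proof of Theorem 1. ∎

## 4. Poisson approximation and proof of Theorem 2

To each $p$-element subset of $\xi$, attach its locations $x$ and the product $y=\prod\varepsilon_iv_i^{-1/\alpha}$. Its weight is $W=\rho(x)|y|^\alpha$. Unindexed products below run over these subsets.

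**Proposition 9.** *Let $\rho_n$ be symmetric, with $\sup_nN(\rho_n)<\infty$ and $\kappa(\rho_n)\to0$. Write $V_n=V_{\rho_n}$. Then $\int\rho_nV_n=O(1)$.*

*Fix $\epsilon>0$. Let $\varphi_n(x,y)$ be complex measurable functions, symmetric in $x$, with $|1+\varphi_n|\le1$ and $\varphi_n=0$ when $\rho_n(x)|y|^\alpha\le\epsilon$. Then*

$$\mathbb E\prod(1+\varphi_n(x,y))=\exp\Big(\frac1{p!}\iint\varphi_nV_n\,d\lambda\,d\mu^p\Big)+o(1).\tag{4.1}$$

*For symmetric $g_n$ with $|g_n|^\alpha\le K\rho_n$,*

$$\mathbb Ee^{iI(g_n)}=\exp\Big(-\frac{c_\alpha}{p!}\int|g_n|^\alpha V_n\,d\mu^p\Big)+o(1).\tag{4.2}$$

*Proof.* Choose $\eta_n\to0$ with $0<\eta_n<\epsilon$ and $\kappa(\rho_n)/\eta_n\to0$. Put $G_n=\{W>\epsilon,\ U\le\eta_n\}$. By (3.4), with probability tending to one, all tuples satisfy $U\le\eta_n$. We may therefore replace $\varphi_n$ by $\varphi_n1_{G_n}$ on the left of (4.1). By (3.2), $m^p(G_n)\le\Lambda_{\rho_n}(\epsilon)=O(1)$.

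*Step 1: Poisson behaviour.* Fix $z\in G_n$ and a split. The kernel $\sigma=\rho_n(x_A,\cdot)/v^A$ has $N(\sigma)\le\eta_n$. If $(z_A,z'_B)\in G_n$, then $W_\sigma(z'_B)>\epsilon$ and $U_\sigma(z'_B)\le\eta_n$. Applying (3.2) to $\sigma$ gives

$$m^B\{z'_B:(z_A,z'_B)\in G_n\}\le\Lambda_\sigma(\epsilon)\le C(\eta_n/\epsilon)^{1/2}.\tag{4.3}$$

For $0\le\tau\le1$, let $\Psi_n(\tau)=\mathbb E\prod(1+\tau\varphi_n1_{G_n})$. All factors have modulus at most one, and the number of nontrivial factors is integrable. So we may differentiate under the expectation.

By the Mecke formula, $p!\,\Psi_n'$ is the integral over $z\in G_n$ of $\varphi_n(z)$ times the expected product over the other $p$-subsets of $\xi\cup z$. Here and below, integrals over $z$ include averaging over signs. By (4.3), that product equals the product over $\xi$, except with probability $O(\eta_n^{1/2})$. Hence, uniformly in $\tau$,

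$$\Psi_n'(\tau)=\Psi_n(\tau)\,\frac1{p!}\int_{G_n}\varphi_n\,dm^p+o(1).$$

Since $\Psi_n(0)=1$, it follows that $\Psi_n(1)=\exp(\frac1{p!}\int_{G_n}\varphi_n\,dm^p)+o(1)$.

*Step 2: the intensity.* For each fixed $L>1$,

$$m^p\{W>1/L,\ \eta_n<U\le L\}\to0.\tag{4.4}$$

Indeed, a sufficiently large fixed dilation maps this set into one to which (3.3) applies and on which $U>\eta_n$. Now use (3.4).

Define

$$V_n(x;w,\eta)=\mathrm{vol}\Big\{t:\ t([p])=\log\frac w{\rho_n(x)},\ \ t(A)\le\log\frac\eta{N_B\rho_n(x_A)}\text{ for all splits}\Big\}.$$

Substitute $v_i=e^{-t_i}$. The image of $m^p|_{\{U\le\eta\}}$ under $z\mapsto(x,W)$ then has density $\rho_n(x)V_n(x;w,\eta)w^{-2}$ for $w>0$.

For $w\in[1/L,L]$ and $\eta_n\le1/L$, translating $t_1$ by $\log w$ shows that

$$V_n(x;w,\eta_n)\le V_n(x)\le V_n(x;w,L).$$

Therefore (4.4) gives

$$\int\!\!\int_{1/L}^L\rho_n(x)\,|V_n(x)-V_n(x;w,\eta_n)|\,w^{-2}\,dw\,d\mu^p\to0.$$

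Taking $L=2$ and using (3.2), we get $\int\rho_nV_n=O(1)$. By this bound and (3.2), the range $w>L$ has mass $O(L^{-1/2})$ under both densities.

So on $w>\epsilon$ we may replace the density by $\rho_nV_nw^{-2}$, with total variation error $o(1)$. In the variable $y$, this is the measure $V_n\,d\mu^p\,d\lambda$. This proves (4.1).

*Step 3: small terms.* Apply (4.1) with $\varphi_n=(e^{iyg_n(x)}-1)1_{\{W>\epsilon\}}$. Fix $1<r<2/\alpha$. Given the unsigned points, the omitted part of $I(g_n)$ has variance at most

$$C\epsilon^{2/\alpha-r}\tilde M_r(\rho_n)^r.$$

The sequence $\tilde M_r(\rho_n)$ is tight by Lemma 6. The omitted part of the exponent is at most $C\epsilon^{2/\alpha-1}\int\rho_nV_n$. Letting $\epsilon\downarrow0$ proves (4.2). ∎

*Proof of Theorem 2.* By Theorem 1, tightness is equivalent to $\sup_nN(\rho_n)<\infty$. Under condition 1, (4.2) gives the stated formula and condition 2. Condition 2 implies condition 3.

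Suppose condition 1 fails. Along a subsequence, $\kappa(\rho_n)\to\kappa\in(0,\infty)$ and $I(f_n)\Rightarrow Y$. Lemma 6(b), (3.1) and the portmanteau theorem give

$$\mathbb P(|Y|^\alpha\ge s)\ge c\,\frac\kappa s\log\frac s\kappa$$

for large $s$. So condition 3 fails.

For finitely many sequences $f_n^j$, put $\rho_n=\sum_j|f_n^j|^\alpha$. By Proposition 7 and Lemma 6(c), $N$ and $\kappa$ are subadditive up to constants, so Proposition 9 applies to $\rho_n$. By (4.2), every linear combination of the coordinates of a joint limit is SαS. Hence the limit is an SαS vector. ∎

## 5. Proof of Theorem 3

Drop the index $n$ and write $\pi_A=\prod_{i\in A}\pi(x_i)$. Apply Lemma 6(e) to a section, with $a=\rho_A+\pi_A$ and $R=e^{K\ell}\pi_A$. This gives

$$\rho_A\le N_B\rho\le C\ell^{|B|-1}(\rho_A+\pi_A).\tag{5.1}$$

The function $\rho_A+\pi_A$ has bounded integral and is at most $2e^{K\ell}\pi_A$. Another application of Lemma 6(e) gives $\kappa(\rho)\le C\ell^{p-2}$. The same lemma gives $N(\rho)\le C\ell^{p-1}$. Hence Proposition 9 applies to $\tilde\rho=\rho/a_n^\alpha$.

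It remains to compare $\Pi_\rho(x)$ with the polytope defining $V_{\tilde\rho}(x)$. Integrating out $x_B$ gives

$$\int\rho\,1_{\{\rho_A<\delta\pi_A\}}\,d\mu^p\le\delta.\tag{5.2}$$

The constraints with $|A|=1$ confine each polytope to a simplex of side at most

$$C\ell+\sum_i\log_+\frac{\pi(x_i)}{\rho_{\{i\}}(x_i)}.$$

By (5.2), the logarithmic terms have bounded moments of every order under $\rho\,d\mu^p$. Thus both volumes, divided by $\ell^{p-1}$, are bounded in $L^2(\rho\,d\mu^p)$.

Outside a set of $\rho$-mass at most $2^p/\ell$, we have $\rho_A\ge\pi_A/\ell$ for all splits. There, both polytopes have diameter $O(\ell)$. By (5.1), their defining constants differ by $O(\log\ell)$. After translating them into the same hyperplane, we see that their volumes differ by $O(\ell^{p-2}\log\ell)$. Using Cauchy–Schwarz on the exceptional set, we obtain

$$\int\rho\,\Big|\frac{V_{\tilde\rho}}{p!\,a_n^\alpha}-\Delta_n\Big|\,d\mu^p\to0.$$

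Now (4.2) proves Theorem 3. ∎

The same comparison applies to (4.1), because $\int|\varphi_n|\,d\lambda\le2\rho_n/\epsilon$. Under the hypotheses of Theorem 3, and for $\varphi_n$ as in Proposition 9, it gives

$$\mathbb E\prod(1+\varphi_n(x,y/a_n))=\exp\Big(\iint\varphi_n\Delta_n\,d\lambda\,d\mu^p\Big)+o(1).\tag{5.3}$$

## 6. Proof of Theorem 4

We use the following result of Samorodnitsky [S, Theorem 3.1], applied to $T$ on $E^p$. For nonnegative $g\in L^1(\mu^p)$,

$$\frac1n\int\max_{1\le k\le n}\hat T^kg\,d\mu^p\to\int_{\mathcal S}\sup_{k\in\mathbb Z}\hat T^kg\,d\mu^p.\tag{6.1}$$

In particular, the limit is zero if $g$ is supported on $\mathcal C$.

### 6.1 Two ergodic lemmas

**Lemma 10.** *Let $g,g'\in L^1(\mu^j)$ be nonnegative, and let $0<\delta\le1$. As $n\to\infty$, the ratio $\Sigma_ng'/\Sigma_{\delta n}g$ is bounded in probability under every probability measure that is absolutely continuous with respect to $\mu^j$ and carried by $\bigcup_k\{\hat T^kg>0\}$.*

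*Proof.* With the convention $0/0=0$, a change of variables gives

$$\int g\,\frac{\Sigma_ng'}{\Sigma_{\delta n}g}=\int g'\sum_{|k|\le n}\frac{\hat T^kg}{\sum_{|i-k|\le\delta n}\hat T^ig}.$$

Divide $[-n,n]$ into at most $C_\delta$ blocks of diameter at most $\delta n$. Each block contributes at most one to the sum over $k$. So the integral is at most $C_\delta\int g'$, which proves the claim on $\{g>0\}$.

For fixed $k$ and large $n$, we have $\Sigma_{\delta n/2}\hat T^kg\le\Sigma_{\delta n}g$. Applying the first part to $\hat T^kg$ proves the claim on $\{\hat T^kg>0\}$, and hence on the union. ∎

Fix $F$ with $0<\mu(F)<\infty$, and put

$$\rho_n=\frac1n\sum_{k=1}^n\hat T^k1_{F^p},\qquad \pi_n=\frac1{n\mu(F)}\sum_{k=1}^n\hat T^k1_F,\qquad \ell_n=\log n.$$

Then $\int\rho_n=\mu(F)^p$ and $\rho_n\le n^{p-1}\mu(F)^p\pi_n^{\otimes p}$. So Theorem 3 applies, and $b_n=n^{1/\alpha}a_n$.

**Lemma 11.** *Let $H_n:\mathbb R^n\to[0,\infty)$ be measurable, with $H_n(cu)=|c|^\alpha H_n(u)$ and $H_n(f_1,\dots,f_n)\le Cn\rho_n$. Suppose that for a.e. $(\tau,x)\in(0,1)\times\mathcal S$, with $j=\lceil n\tau\rceil$,*

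$$H_n(f_{1-j}(x),\dots,f_{n-j}(x))\to H(\tau,x).$$

*Then*

$$\frac1n\int_{E^p\setminus\mathcal C}H_n(f_1,\dots,f_n)\Delta_n\,d\mu^p=\int_0^1\!\!\int_{\mathcal S}H(\tau,x)D_n(x)\,d\mu^p\,d\tau+o(1).$$

*Proof.* Decompose $E^p\setminus\mathcal C$ into the sets $T^{-j}\mathcal S$, and write $j=\lceil n\tau\rceil$ with $\tau\in\mathbb R$. By homogeneity, the left side equals

$$\int_{\mathbb R}\!\int_{\mathcal S}H_n(f_{1-j}(x),\dots,f_{n-j}(x))\,\Delta_n(T^{-j}x)\,d\mu^p\,d\tau.\tag{6.2}$$

Put

$$r_{n,A}(\tau,x)=\sum_{k=1-j}^{n-j}\hat T^k1_{F^A}(x_A),\qquad r_n=r_{n,[p]}.$$

On $\mathbb R\times\mathcal S$, the functions $r_n$ converge a.e. to $r=1_{(0,1)}(\tau)\sum_k\hat T^k1_{F^p}(x)$. All these functions have integral $\mu^p(F^p\setminus\mathcal C)$. By Scheffé's lemma, $r_n\to r$ in $L^1$.

The Jacobians are products over coordinates, so they only translate the polytope. Thus $\Pi_{\rho_n}(T^{-j}x)/\log n$ is a translate of

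$$\Big\{s:\ s([p])=1-\frac{\log r_n}{\log n},\quad s(A)\le1-\frac{\log(\mu(F)^{|B|}r_{n,A})}{\log n}\text{ for all splits}\Big\}.$$

For fixed $\tau\in(0,1)$, there is $\delta>0$ such that $\Sigma_{\delta n}1_{F^A}\le r_{n,A}\le\Sigma_n1_{F^A}$ for large $n$. Apply Lemma 10 in both directions to $1_{F^A}$ and $\psi^{\otimes A}$. In measure with respect to $r\,d\mu^p\,d\tau$, the constraints become

$$s([p])=1+o(1),\qquad s(A)\le1-\gamma_n(x_A)+o(1).$$

Since $\gamma_n\ge0$, the constraints with $|A|=p-1$ force $s_i\ge-o(1)$. The unit simplex has volume $1/(p-1)!$. Therefore $\Delta_n(T^{-j}x)-D_n(x)\to0$ in this measure.

Write the integrand in (6.2) as $r_n(H_n/r_n)\Delta_n$, where $H_n/r_n\le C$. By the $L^2$ bound in Theorem 3, truncating $\Delta_n$ at $L>1$ changes the integral by $O(1/L)$. After truncation, we may replace the first factor $r_n$ by $r$ and use bounded convergence in measure. Letting $L\to\infty$ proves the lemma. ∎

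### 6.2 Proof of (a)

First suppose that $f$ is bounded and vanishes outside $F^p$. The normalization of $f$ is not needed here.

Fix $0<\eta<\delta/2$. By Lemma 8, stationarity and a union bound, the following holds with probability $1-O(1/\log n)$. Each $X_k$, $1\le k\le n$, is within $\eta b_n$ of one of its terms, and all its other terms have modulus at most $\eta b_n$. Also, the number of $k\le n$ with $|X_k|>\delta b_n/2$ has bounded mean. Uniform continuity of $g$ therefore gives

$$\sum_{k=1}^ng(k/n,X_k/b_n)=\sum_{p\text{-subsets}}\ \sum_{k=1}^ng(k/n,yf_k(x)/b_n)+o_{\mathbb P}(1).$$

Apply (5.3) with

$$1+\varphi_n(x,y)=\exp\Big(-\sum_{k=1}^ng(k/n,n^{-1/\alpha}yf_k(x))\Big).$$

The support condition holds because $|f_k|^\alpha\le Cn\rho_n$. The resulting exponent is $-n^{-1}\int H_n(f_1,\dots,f_n)\Delta_n\,d\mu^p$, where

$$H_n(u)=\int\big(1-e^{-\sum_kg(k/n,yu_k)}\big)\lambda(dy)\le\delta^{-\alpha}\max_k|u_k|^\alpha.$$

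By Cauchy–Schwarz, the contribution of $\mathcal C$ has modulus at most

$$C\Big(\int\rho_n\Delta_n^2\Big)^{1/2}\Big(\frac1n\int_{\mathcal C}\max_{1\le k\le n}|f_k|^\alpha\Big)^{1/2},$$

which tends to zero by (6.1).

For a.e. $x\in\mathcal S$, we have $\sum_k|f_k(x)|^\alpha<\infty$. So for each $y$, only finitely many $k$ satisfy $|yf_k(x)|>\delta$. Dominated convergence verifies the hypothesis of Lemma 11, with

$$H(\tau,x)=\int\big(1-e^{-\sum_kg(\tau,yf_k(x))}\big)\lambda(dy).$$

This proves (a) for such $f$.

For general $f$, use the truncations $f^{(j)}$. By (3.6) and a union bound,

$$\lim_j\limsup_n\mathbb P\Big(\max_{1\le k\le n}|X_k-I(f^{(j)}_k)|>\eta b_n\Big)=0.$$

Together with the bounded mean number of exceedances, this controls the left side of (a) as $j\to\infty$. The right side converges uniformly in $n$ by dominated convergence, because $D_n\le1$ and $\int_{\mathcal S}\sup_k|f_k|^\alpha\le1$.

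### 6.3 Proof of (b)

To obtain the law of the maximum, approximate $L1_{\{|y|>u\}}$ from above and below in (a), and then let $L\to\infty$. The approximation is uniform in $n$ because $D_n\le1$.

By (3.5), the spectral tail process is $\Theta_k=\varepsilon f_k(x)/|f(x)|$, where $x$ has law $|f|^\alpha d\mu^p$ and $\varepsilon$ is an independent fair sign. Put $A_n=\int\max_{1\le k\le n}|f_k|^\alpha$. By definition of the candidate index,

$$\vartheta=\lim_n\mathbb E\Big(\max_{0\le k\le n}|\Theta_k|^\alpha-\max_{1\le k\le n}|\Theta_k|^\alpha\Big)=\lim_n(A_{n+1}-A_n)=\lim_n\frac{A_n}n.$$

Now (6.1) gives the formula for $\vartheta$.

Finally, $\theta_n\to\vartheta$ exactly when $D_n\to1$ in the stated measure. For each nonempty proper $A$, the variable $s(A)$ has a beta law with positive density on $(0,1)$. So $D_n\to1$ in measure exactly when all the $\gamma_n(x_A)$ tend to zero in measure.

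### 6.4 Proof of (c)

Put $\bar\rho=|f|^\alpha$ if $\alpha\le1$, and $\bar\rho=|f|h^{\alpha-1}$ if $\alpha>1$. Then $\|\bar\rho\|_*<\infty$ and $\int_{\mathcal S}h^\alpha\le\int\bar\rho<\infty$. For every symmetric set $G$,

$$\Big|\sum_{k=1}^n\phi(k/n)(f1_G)_k\Big|^\alpha\le\|\phi\|_\infty^\alpha\sum_{k=1}^n\hat T^k(\bar\rho1_G).\tag{6.3}$$

Let $G_j=F_j^p\cap\{\bar\rho\le j\}$. For the kernel $f1_{G_j}$, inequality (6.3) lets us apply Theorem 3 with

$$g_n=n^{-1/\alpha}\sum_{k=1}^n\phi(k/n)(f1_{G_j})_k.$$

It also lets us apply Lemma 11 with $H_n(u)=|\sum_k\phi(k/n)u_k|^\alpha$. The limit is $H=|\phi(\tau)\sum_k(f1_{G_j})_k|^\alpha$, since $h<\infty$ a.e. This proves (c) for $f1_{G_j}$.

The operator $\hat T$ preserves $\|\cdot\|_*$, by the Poisson invariance noted in §1.4. By (6.3) and Lemma 6(d),

$$\Big\|\,\Big|b_n^{-1}\sum_{k=1}^n\phi(k/n)(f1_{G_j^c})_k\Big|^\alpha\Big\|_*\le C\|\bar\rho1_{G_j^c}\|_*.$$

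The right side tends to zero by Lemma 6(c). So the remainder tends to zero in probability as $j\to\infty$, uniformly in $n$. The exponents converge uniformly in $n$, by domination by $h^\alpha$. This completes the proof of Theorem 4. ∎

## 7. Proof of Corollary 5

### 7.1 The subcritical case

Since $\sum_ku(k)^p<\infty$, the intersection $\bigcap_ix_i$ is finite a.e. Thus $f=0$ on $\mathcal C$, and the contributing part of $\mathcal S$ may be taken to be

$$\mathcal S_0=\Big\{x:\min\bigcap_ix_i=0\Big\}\subset F^p.$$

Under the probability measure $\mu^p|_{F^p}$, the two halves of the intersection are independent terminating renewal processes, each with termination probability $\vartheta$. Therefore $\mu^p(\mathcal S_0)=\vartheta$. Given $\mathcal S_0$, the size $h=|\bigcap_ix_i|$ has the law of $\mathfrak G_1$.

By Lemma 10, in probability on $F^p$,

$$\gamma_n(x_A)=\frac{\log|\bigcap_{i\in A}x_i\cap[-n,n]|}{\log n}+o(1).$$

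The count has mean at most $2\sum_{k=0}^nu(k)^{|A|}$. By Markov's inequality,

$$1-\gamma_n(x_A)\ge\min\{1,|A|(1-\beta)\}-o_{\mathbb P}(1).$$

For a single coordinate, the probability of fewer than $j$ renewals in $(0,n]$ is at most $j\,\mathbb E\min(\text{gap},n)/n\le Cjn^{-\beta}$. Hence $\gamma_n(x_i)\to\beta$ in probability.

On the simplex, the constraints $s_i\le1-\beta$ imply $s(A)\le\min\{1,|A|(1-\beta)\}$. Therefore, in probability,

$$D_n\to\mathbb P\big(\max_is_i\le1-\beta\big)=\sum_{j=0}^p(-1)^j\binom pj\big(1-j(1-\beta)\big)_+^{p-1},$$

where the equality is inclusion–exclusion. Theorem 4(a) now gives the point-process limit.

Since $\mu^p(F^p\cap\{h=k\})\le Ce^{-ck}$, Lemma 6(c,e) gives $N(1_{F^p}h^{\alpha-1})<\infty$ when $\alpha>1$. Theorem 4(c) gives the limit for sums.

### 7.2 The critical case

Fix a step function $\phi$, and put

$$L(x)=\Big|\bigcap_ix_i\cap[1,n]\Big|,\qquad g(x)=\sum_{k=1}^n\phi(k/n)1_{\{k\in\bigcap_ix_i\}}.$$

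We must show that $\mathbb Ee^{iI(g)/d_n}\to\exp(-c_\alpha\int_0^1|\phi|^\alpha)$.

Let $F_n=\{x:x\cap[1,n]\ne\emptyset\}$. Its measure $w_n$ is the sum of the first $n$ tail probabilities of a gap, so $w_n\asymp n^{1/p}$. Put $\pi_n=1_{F_n}/w_n$ and $\ell_n=\log\log n$.

*Cluster sizes.* The probability measure $\mathbb Q_n=n^{-1}L\,d\mu^p$ is obtained by choosing $k$ uniformly in $\{1,\dots,n\}$ and running $p$ independent two-sided renewal processes through $k$.

For $0<\delta\le1$, let $L^+$ count the common renewals in $(k,k+\delta n]$. The renewal property gives

$$(\bar u_{\lfloor\delta n/j\rfloor}-1)^j\le\mathbb E\binom{L^+}j\le\bar u_n^j.$$

Since $\bar u_n$ is slowly varying, the method of moments shows that $L^+/\bar u_n$ converges to a standard exponential variable. The two sides of $k$ are independent. Hence $(k/n,L/\bar u_n)$ converges to a pair of independent variables, the first uniform and the second with density $ye^{-y}$. Also, $\mathbb E_{\mathbb Q_n}L^2\le C\bar u_n^2$.

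The mean number of common renewals at distance between $\delta n$ and $n$ from $k$ is $o(\bar u_n)$. So $g/L-\phi(k/n)\to0$ in probability.

*Truncation.* The renewal property at the first common point in $[1,n]$ gives

$$\bar u_n\,\mu^p(L>0)\le\int\Big|\bigcap_ix_i\cap[1,2n]\Big|\,d\mu^p=2n.$$

We also have $\int L^3\,d\mu^p\le Cn\bar u_n^2$. For $j\in\mathbb Z$, the set $B_j=\{2^j\bar u_n<L\le2^{j+1}\bar u_n\}$ therefore has measure at most $Cn2^{-3j_+}/\bar u_n$. Since $1_{B_j}\le Cn\pi_n^{\otimes p}$, Lemma 6(e) gives

$$\big\||g|^\alpha1_{B_j}\big\|_*\le Cd_n^\alpha\,2^{\alpha j-3j_+}(1+j_+)^{p-1}.$$

The square roots of these bounds are summable in $j$. Put $G=\{\bar u_n/K<L\le K\bar u_n\}$. By Lemma 6(b,c), $I(g1_{G^c})/d_n\to0$ in probability as $K\to\infty$, uniformly in large $n$.

*The polytope.* Fix $K$ and let $\rho_n=L1_G/n$. On $G$, we have $\rho_n/\pi_n^{\otimes p}\asymp\log n=e^{\ell_n}$. Thus Theorem 3 applies.

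For nonempty proper $A$,

$$\rho_{n,A}(x_A)\le\frac1n\Big|\bigcap_{i\in A}x_i\cap[1,n]\Big|.$$

The right side has $\mathbb Q_n$-mean $O(n^{-|A|/p})=O(w_n^{-|A|})$. Together with (5.2), this shows that $\log(w_n^{|A|}\rho_{n,A})$ is bounded in $\rho_n$-measure.

In the coordinates $t_i=\log w_n-\ell_ns_i$, the polytope $\Pi_{\rho_n}$ is therefore given by $s([p])=1+o(1)$ and $s(A)\ge o(1)$. In the limit this is the whole simplex, so $\Delta_n\to1$ in $\rho_n$-measure. The $L^2$ bound then gives $\int\rho_n|\Delta_n-1|\to0$.

Finally, take $g_n=g1_G/(n\bar u_n^{\alpha-1})^{1/\alpha}$. Then $|g_n|^\alpha\le C_K\rho_n$, and

$$\int|g_n|^\alpha\,d\mu^p=\mathbb E_{\mathbb Q_n}\big[|g/L|^\alpha(L/\bar u_n)^{\alpha-1}1_G\big]\to\int_0^1|\phi|^\alpha\int_{1/K}^Ky^\alpha e^{-y}\,dy.$$

Since $d_n^\alpha=\Gamma(1+\alpha)\,n\bar u_n^{\alpha-1}a_n^\alpha$, applying Theorem 3 and letting $K\to\infty$ completes the proof. ∎
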